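\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\thesection{\Roman{section}}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\A{\mathbb A}
\def\X{\mathcal X}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\Img{\operatorname{Im}}
\let\emptyset\varnothing

\begin{document}

\title[Weight spectral sequences over the integers]
{The weight spectral sequences of a normal crossing divisor over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elzein and N\'emethi attached five homological weight spectral sequences to a
normal crossing divisor $Y$, with tubular neighbourhood $U$, in a smooth complex
projective $n$-fold $X$. All five degenerate at $E^2$ over $\Q$. For every $n$
we determine exactly which higher differentials vanish for all $(X,Y)$ over
$\Z$. The image of each of the others can contain any given finite abelian
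group. For $n\geq 3$ the optimal term of degeneration is $E^n$ for $Y$ and
$(X,X-Y)$, it is $E^{n+1}$ for $(X,Y)$ and $X-Y$, and it is $E^{2n-2}$ for
$\partial U$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a normal crossing divisor ({\em NCD}) in a smooth complex projective
variety $X$, and let $U$ be a tubular neighbourhood of $Y$. In [EN], Elzein and
N\'emethi describe the homology of $Y$, $(X,Y)$, $(X,X-Y)$, $X-Y$ and
$\partial U$ by generalized Leray cycles. Such a cycle has a leading term on the
strata of one codimension, followed by correction terms on other strata. The
obstructions to finding the corrections are the differentials $d^1,d^2,\ldots$
of a weight spectral sequence. By their main theorem [EN, I.1.5], this spectral
sequence converges to the integral homology and, as a consequence of Deligne's
theory [D], degenerates at $E^2$ over $\Q$. So with rational coefficients only
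the first obstruction counts.

The spectral sequences and the cycles are defined over $\Z$, and one wants the
integral form of this theorem. Gillet and Soul\'e [GS] proved that the integral
spectral sequence of $(X,Y)$ depends only on $X-Y$ from the second term on. It
is known that it need not degenerate there; see Totaro [T, \S2], and also [CG]
and [BPS]. For instance, the classes of Benoist and Ottem [BO] which are
supported on a divisor without being Gysin images give non-zero higher
differentials. We know of no earlier answer to the questions of which
differentials can be non-zero, in which dimensions, and with which orders.

This paper answers these questions for all five spectral sequences. (A question
of the same kind for the Hodge--de Rham spectral sequence in positive
characteristic is treated in [Ch].) The vanishing statements are elementary, and
the work lies in showing that there are no others. The main case is
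$\partial U$. Here a differential can pass from the homology of $Y$ to that of
$(X,X-Y)$, and it can be almost twice as long as in the other cases.

Two ingredients come from earlier work. Our filtered algebra for $\partial U$ is
an integral version of the Mayer--Vietoris model of Durfee and Hain [DH]. Torsion
is introduced by finite quotients, in the manner of Godeaux and Serre [S].

The rest of the introduction states the theorem. Section II sets up the filtered
algebra and proves two Lefschetz lemmas for it. Section III shows how a
congruence between cochains of different weights produces a differential.
Section IV constructs degenerating families which carry such congruences in
degree one. In section V we assemble them and settle the case of $\partial U$.
The other four cases are deduced in section VI.

\subsection{} Here are the precise statements.

\subsubsection{}{\bf The strata and the link.}
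The variety $X$ is irreducible of dimension $n$. The components $Y_i$ of $Y$ are
smooth, and $Y$ may be disconnected. For a set or a tuple $J$ of indices put
$Y_J=\bigcap_{i\in J}Y_i$. Let $\tilde Y^p$ be the disjoint union of the $Y_J$
over the sets $J$ with $p$ elements, so that $\tilde Y^0=X$. Let $\Pi$ be the
real oriented blow-up of $X$ along the components of $Y$. The {\em link}
$L=\Pi^{-1}(Y)$ is homeomorphic to $\partial U$.

\subsubsection{}{\bf The five spectral sequences.}
The table gives the first terms of the spectral sequences of [EN], with integer
coefficients. It also gives the region outside which they vanish for dimension
reasons.
$$
\begin{array}{l|l|l}
\text{pair}&E^1_{st}&\text{region}\\ \hline
(Y,\emptyset)&H_t(\tilde Y^{s+1})&s\geq0,\ \ 0\leq t\leq 2(n-1-s)\\
(X,Y)&H_t(\tilde Y^{s})&s\geq0,\ \ 0\leq t\leq 2(n-s)\\
(X,X-Y)&H_{t+2s-2}(\tilde Y^{1-s})&s\leq0,\ \ 2-2s\leq t\leq 2n\\
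(X-Y,\emptyset)&H_{t+2s}(\tilde Y^{-s})&s\leq0,\ \ -2s\leq t\leq 2n\\
(\partial U,\emptyset)&H_t(\tilde Y^{s+1})\ \ (s\geq0)&0\leq t\leq 2n,\\
&H_{t+2s}(\tilde Y^{-s})\ \ (s<0)&0\leq t+2s\leq 2n-2
\end{array}
$$
For $\partial U$ we have left out two copies of $H_t(X)$ which are cancelled by
$d^1$; see [EN, VI.1.3].

For $r\geq2$, call $d^r_{st}:E^r_{st}\to E^r_{s-r,t+r-1}$ {\em admissible} if both
$(s,t)$ and $(s-r,t+r-1)$ lie in the region. We make one exception: the
differential $d^2_{0,2n-1}$ of $X-Y$ is not admissible.

\subsubsection{}\label{main}{\bf Theorem.} {\em Fix $n$ and one of the five
pairs, and take integer coefficients.

a) If $r\geq 2$ and $d^r_{st}$ is not admissible, it vanishes for every $(X,Y)$ of
dimension $n$.

b) If $d^r_{st}$ is admissible and $\Gamma$ is a finite abelian group, there is a
pair $(X,Y)$ of dimension $n$ for which the image of $d^r_{st}$ contains a
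subgroup isomorphic to $\Gamma$.

c) For $n\geq3$, the least $r$ such that $E^r=E^\infty$ for all $(X,Y)$ of
dimension $n$ is
$$
\begin{array}{ll}
n&\text{for $Y$ and $(X,X-Y)$,}\\
n+1&\text{for $(X,Y)$ and $X-Y$,}\\
2n-2&\text{for $\partial U$.}
\end{array}
$$
For $n=2$ the only admissible differential is $d^2_{2,0}$ of $(X,Y)$.

d) If no admissible differential starts at $(s,t)$, then every class in
$\ker d^1\subset E^1_{st}$ is the leading term of an integral generalized Leray
cycle. Otherwise this fails for some $(X,Y)$ of dimension $n$, even after
multiplying the classes by any positive integer chosen in advance.}

\vspace{2mm}

By the rational theorem the image of a higher differential is finite, so
$\Gamma$ cannot be more general in b). The pair in b) depends on $(r,s,t)$ and on
$\Gamma$. We do not address the problem of prescribing several differentials at
once.

\subsubsection{}\label{example}{\bf Example.}
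Let $\tilde C\to C$ be a connected \'etale covering of projective curves with
group $\Gamma$. By Riemann--Roch there is a non-constant function $\phi$ on
$\tilde C$ which has a pole at only one point and vanishes on a whole fibre of
the covering. No non-trivial element of $\Gamma$ fixes $\phi$. Hence $\tilde C$
maps birationally onto its image in $C\times\PP^1$. Let $X$ be an embedded
resolution of this image and $Y$ its total transform.

The components of $Y$ are $\tilde C$ and some rational curves, so
$E^2_{0,1}(X,Y)=\Gamma$. A path in $\tilde C$ between two points of the chosen
fibre closes up in $Y$. Therefore $H_1(Y)\to H_1(X)$ is onto, and
$E^\infty_{0,1}=0$. It follows that $d^2_{2,0}$ has image $\Gamma$. The product
with $\PP^{n-2}$ gives the same in any dimension $n\geq2$.

Here an integral class of weight one acquires weight zero on $Y$ modulo an
integer, because the corresponding covering splits over every component. Our
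long differentials come from products of classes with such a drop of weight.

\section{Topological preliminaries}

Signs of cup products and of Poincar\'e duals play no role and are suppressed.

\subsection{}{\bf A filtered algebra for the link.}

\subsubsection{}\label{K}{\bf The definition.}
We have $\Pi_*\Z_L=\Z_Y$ and $R^q\Pi_*\Z_L=\bigoplus_{|J|=q}\Z_{Y_J}$ for $q\geq1$.
Form the \v Cech complex of the covering $(Y_i)$, and filter it as follows:
$$
K=\bigoplus_{I}R\Gamma(Y_I,R\Pi_*\Z_L)[-a],\qquad
F_sK=\bigoplus_{I}R\Gamma(Y_I,\tau_{\leq s+a}R\Pi_*\Z_L)[-a].
$$
The sums are over all tuples $I=(i_0,\ldots,i_a)$. We use Godement resolutions
and Alexander--Whitney products. Then $K=K(L)$ is a filtered differential graded
algebra with torsion-free graded pieces, and it computes $H^*(L,\Z)$.

For a group of coefficients $\Lambda$, define the weight filtration of
$K\otimes\Lambda$ by d\'ecalage [D, II.1.3]. In degree $k$ it is
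$$W_w=\{x\in F_{w-k}\ :\ dx\in F_{w-k-1}\}.$$
A cohomology class {\em has weight $\leq w$} if it comes from $H^*(W_w)$. We index
the spectral sequence of $F$ by the total degree $k$ and the weight $w$:
$$
E_1^{k,w}=\bigoplus H^j(Y_I\cap Y_J,\Lambda),\qquad
k=a+|J|+j,\quad w=2|J|+j.
$$
Then $E_2^{k,w}=H^k(W_w/W_{w-1})$, and $d_r$ maps $E_r^{k,w}$ to
$E_r^{k+1,w'}$, where $w'=w-r+1$. For $w'<w$ we denote the image of this map by
$\Img(k;w,w')$. Its elements are represented by the cochains $dx\in W_{w'}$ with
$x\in W_w$ of degree $k$. Such an element is zero if and only if
$dx\in dW_{w-1}+W_{w'-1}$.

\subsubsection{}\label{formal}{\bf Formal properties.}
The following facts are read off from the definition.

a) $W_aW_b\subset W_{a+b}$, and $K/W_a$ is torsion-free. We have $W_{-1}=0$, and
$W_0$ is a cochain complex for the dual complex of $Y$.

b) Every integral cocycle of degree $k$ lies in $W_{2k}$. The terms
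$\tau_{\leq0}$ form a subcomplex $K(Y)$ which computes $H^*(Y)$. Its cocycles of
degree $k$ lie in $W_k$.

c) The definition makes sense for any continuous map $L\to Y$ and any finite
closed covering of $Y$. Take a commutative square of such maps which sends each
member of one covering into a member of the other. It induces a map of filtered
algebras, depending on a choice of indices. The usual homotopy between two
choices lowers the \v Cech degree by one, so it preserves $W$. In the same way,
alternating cochains compute the same groups $H^*(W_a/W_b)$.

A morphism $X'\to X$ taking $X'-Y'$ to $X-Y$ lifts to the real blow-ups. So c)
gives a pull-back over those components of $Y'$ which map to $Y$. Whenever such
a morphism is needed, we obtain it by blowing up the boundary [H].

\subsubsection{}\label{compare}{\bf Proposition.} {\em

a) $E_2$ is the cohomology of a complex whose term of index $(k,w)$ is
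$H^w(\tilde Y^{k-w+1},\Lambda)$ for $w\leq k$, and
$H^{2k-w}(\tilde Y^{w-k},\Lambda)$ for $w>k$. In particular $E_2^{k,w}=0$ unless
$$0\leq w\leq 2n\quad\text{and}\quad 0\leq 2k-w\leq 2n-2.$$

b) For $r\geq2$, the group $E^r_{st}(\partial U)$ is isomorphic to
$E_r^{2n-1-s-t,\,2n-t}$ with $\Lambda=\Z$. Its dual
$\operatorname{Hom}(E^r_{st},\Q/\Z)$ is $E_r^{s+t,\,t}$ with $\Lambda=\Q/\Z$. Both
identifications respect the differentials.}

\begin{proof}
a) Define a second filtration $F'_s\subset F_s$. For $s\geq0$, let $F'_s$ be the
\v Cech complex of $\tau_{\leq s}R\Pi_*\Z$. For $s\leq0$, let it be the part of
$K(Y)$ of \v Cech degree $\geq -s$. The first term of $F'$ is the stated complex.

Filter the comparison map between the two first terms by $|J|$. For
$J=\emptyset$ it is the identity. For $J\neq\emptyset$ it is the augmentation from
$H^j(Y_J)$ to the \v Cech complex $\bigoplus_IH^j(Y_I\cap Y_J)$. This is a homotopy
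equivalence, since the covering $(Y_i\cap Y_J)$ of $Y_J$ has $Y_J$ as a member.
So $F$ and $F'$ have the same terms from $E_2$ on.

b) Let $\jmath:X-Y\to X$ be the inclusion. The double complex of $\partial U$ is
the cone of a map from that of $X-Y$ to that of $(X,Y)$ [EN, VI.1.2]. Apply
Poincar\'e duality on the strata. The first double complex becomes $R\Gamma$ of
the resolution $\Z_X\to\Z_{\tilde Y^1}\to\cdots$ of $\jmath_!\Z$, with its stupid
filtration [EN, III.4.1]. The second becomes $R\Gamma$ of $R\jmath_*\Z$, with a
filtration whose graded pieces are the sheaves $\Z_{\tilde Y^p}[-p]$. Each of
these lies in one degree, so this filtration is the canonical one. The map
between the two complexes is the identity of $\Z_X$.

The cone is therefore the homotopy push-out of
$K(Y)\leftarrow R\Gamma(X,\Z)\to R\Gamma(X,R\jmath_*\Z)$. Restriction to $Y$ maps
it to $(K,F')$. On first terms this map just cancels the two copies of $H^*(X)$,
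so it is an isomorphism on second terms. This proves the first identification.
Verdier duality exchanges the two filtered complexes of sheaves, which gives the
second.
\end{proof}

By b) and [EN, I.1.5], the groups $\Img(k;w,w')$ over $\Z$ are finite, and
$H^*(W_w)\otimes\Q\to H^*(L,\Q)$ is injective.

\subsubsection{}\label{trace}{\bf The integral.}
By \ref{compare} a), $W_{2n-1}$ has no cohomology in degrees $\geq 2n-1$. So the
fundamental class of $L$ defines a map
$$\int:\ H^{2n-1}\big((K\otimes\Lambda)/W_{2n-1}\big)=H^{2n-1}(L,\Lambda)
\longrightarrow\Lambda .$$
In particular, a class of weight $\leq a$ with coefficients in $\Lambda$ vanishes
on every integral cycle whose Poincar\'e dual has weight $<2n-a$.

\subsection{}{\bf Hyperplane sections and products.}

In the next lemma $X$ has dimension $n+\kappa$. Let $X'\subset X$ be an
$n$-dimensional complete intersection of very ample divisors, cut out
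transversally to all the strata, and let $L'$ be the link of $Y\cap X'$ in $X'$.
Multiplication by a Thom cocycle of $X'$ defines a filtered Gysin morphism
$K(L')\to K(L)$ in the derived category. It raises degree and weight by
$2\kappa$, satisfies the projection formula, and commutes with transversal
pull-back.

\subsubsection{}\label{lef}{\bf Lemma.} {\em The following hold for every
$\Lambda$.

a) If $k\leq n-2$, then $L$ and $L'$ have isomorphic groups $\Img(k;w,w')$.

b) The Gysin map $E_2^{k,w}(L')\to E_2^{k+2\kappa,w+2\kappa}(L)$ is onto for $k=n$
and bijective for $k>n$.}

\begin{proof}
Apply the Lefschetz hyperplane theorem to each term of the complex in
\ref{compare} a). Restriction is bijective in total degrees $\leq n-2$ and
injective in degree $n-1$. The Gysin map is onto in degree $n$ and bijective
above. The same then holds for $E_2$, which proves b).

By the five lemma, restriction is bijective on every $H^k(W_a/W_b)$ with
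$k\leq n-2$. Now $\Img(k;w,w')$ is isomorphic to the quotient of the images of
$H^k(W_w/W_{w'})$ and $H^k(W_w/W_{w'-1})$ in $H^k(W_w/W_{w-1})$. This proves a).
\end{proof}

\subsubsection{}\label{kun}{\bf Lemma.} {\em Let $\mathcal E$ be an elliptic
curve and $i\in\{0,1,2\}$. The group $\Img(k;w,w')$ of $(X,Y)$ is a direct summand
of the group $\Img(k+i;w+i,w'+i)$ of $(X\times\mathcal E,Y\times\mathcal E)$.}

\begin{proof}
Choose cocycles representing a basis of $H^*(\mathcal E,\Z)$. By the K\"unneth
formula on the strata, they give a filtered quasi-isomorphism
$K(L)\otimes H^*(\mathcal E,\Z)\to K(L\times\mathcal E)$.
\end{proof}

\subsection{}{\bf Families and base change.}

\subsubsection{}{\bf Notations.}
Let $C$ be a smooth projective curve with a point $0$ and a rational function $z$
having a simple zero at $0$. A {\em family} is a smooth projective morphism
$\X\to C^\circ$ with connected fibres, where $C^\circ\subset C-\{0\}$ is Zariski open.
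A {\em model} is a smooth projective compactification $X\to C$ whose fibre over
$0$ is supported on a {\em NCD} $Y$. The link $L$ fibres over the circle. We
write $\iota:\Phi\to L$ for the inclusion of the fibre, which we identify with a
nearby fibre of $\X$. Let $\theta\in H^1(L,\Z)$ be the class of $dz/2\pi iz$.

Two families can be put over the same curve by passing to the component of
$C\times_{\PP^1}C'$ through $(0,0)$. This changes nothing near $0$. Products of
families are fibre products.

The base change $z=z_e^e$ replaces $L$ by a cyclic covering $L_e$, with a class
$\theta_e$ such that $\theta=e\theta_e$. Let $K_e$ be the filtered algebra of
$L_e\to Y$. It maps to the algebra $K$ of any model of the new family which
dominates $X$. By semistable reduction [KKMS], after a base change there is a
model with reduced fibre over $0$ which dominates a given one.

For the rest of this subsection the fibre over $0$ is reduced, $\Lambda=\Z/M$,
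and $K_\infty=\varinjlim_e K_e\otimes\Lambda$.

\subsubsection{}\label{limit}{\bf Lemma.} {\em
We have $H^*(K_\infty)=H^*(\Phi,\Lambda)$. The term $E_1(K_\infty)$ has weights
$\leq 2\dim_\C\Phi$, and there is an exact sequence of complexes
$$0\to E_1^{k-1,w-2}(K_\infty)\stackrel{\theta}{\longrightarrow}
E_1^{k,w}(K\otimes\Lambda)\to E_1^{k,w}(K_\infty)\to0 .$$}

\begin{proof}
The first claim follows from the Wang sequences of the $L_e$, since the monodromy
of $H^*(\Phi,\Lambda)$ has finite order.

Locally $z$ is the product of the equations of the components of $Y$. So the
fibres of $L_e\to Y$ are tori. Over $Y_I$ the direct images of $\Z$ form the
exterior algebra on
$$\Z\theta_e\oplus\bigoplus_{j\neq i_0}\Z_{Y_j}.$$
The transition maps multiply the first summand by the degree of the base change
and are the identity on the others. Hence, modulo $M$, the limit is the quotient
of the algebra for $e=1$ by $\theta$. This gives the exact sequence. The terms
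$H^j(Y_I\cap Y_J)$ which remain have $i_0\notin J$, so
$2|J|+j\leq 2\dim Y_{i_0}$.
\end{proof}

After a base change, \ref{lef} b) improves by one degree. This will be needed in
the middle degree of the link. Let $X'\subset X$ be as in \ref{lef}, and define
$K'_e$ and $K'_\infty$ from $X'$.

\subsubsection{}\label{lef2}{\bf Lemma.} {\em
Let $\eta$ be a class in $H^{n-1+2\kappa}(W_{a+2\kappa}/W_{b+2\kappa})$ for
$K\otimes\Lambda$. For a suitable $e$, its pull-back to $K_e\otimes\Lambda$ is the
Gysin image of a class in $H^{n-1}(W_a/W_b)$ for $K'_e\otimes\Lambda$.}

\begin{proof}
Let $R$ and $R_\infty$ be the cones of the Gysin maps on the terms $E_1$, for
$e=1$ and in the limit. Index them by the degree and weight on $X'$. By
\ref{lef} b), $H^k(R)=0$ for $k\geq n$. The Gysin map commutes with $\theta$, so
\ref{limit} gives exact sequences
$$H^{k,w}(R_\infty)\to H^{k,w-2}(R_\infty)\to H^{k+1,w}(R).$$
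For $k\geq n-1$ the first arrow is onto for all $w$. The weights are bounded
above, so $H^k(R_\infty)=0$ for $k\geq n-1$.

Thus in the limit the Gysin map on $E_2$ is onto in degree $n-1$ and injective
in degree $n$. By induction on $a-b$, the same holds on $H^*(W_a/W_b)$. So $\eta$
has a preimage in the limit, and hence for some $e$.
\end{proof}

\section{Differentials from congruences}

From now on we fix an integer $m\geq2$.

\subsection{} Let $(X,Y)$ have dimension $n$, and let $w'<w$.

\subsubsection{}{\bf Definition.}
A {\em congruence of type $(k;w,w')$} is an integral cocycle $\omega\in W_wK^k$
which is congruent modulo $m$ to a cochain $\alpha\in W_{w'}K^k$. A {\em test
class} for it consists of an integer $N>0$ and a class
$$c\in H^{2n-1-k}(W_{2n-w'})\quad\text{with coefficients in }\Z/mN,$$
such that $Nc$ comes from $W_{2n-w}$ and $\int c\,\omega\equiv\pm1 \pmod m$.

\vspace{2mm}

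Put $x=(\omega-\alpha)/m$. By \ref{formal} a), $x\in W_w$ and
$dx=-d\alpha/m\in W_{w'}$. Represent $c$ by a cocycle, and write $Nc=c'+dy$ with
$c'\in W_{2n-w}$ and $y\in W_{2n-w'}$. Reducing $y$ modulo $N$ gives a class
$$\eta\in H^{2n-2-k}(W_{2n-w'}/W_{2n-w})\quad\text{with coefficients in }\Z/N .$$
Note that $\eta$ is constructed without using $\omega$.

\subsubsection{}\label{crit}{\bf Proposition.} {\em

a) The element $\int\eta\,dx$ of $\Z/N$ has order $m$.

b) Let $x\in W_wK^k$ be any cochain with $dx\in W_{w'}$, and let $\eta$ be any
class in the group displayed above. If $\int\eta\,dx$ has order $m$, then the
integral group $\Img(k;w,w')$ contains an element of order $m$.}

\begin{proof}
We compute in the cohomology of the quotient by $W_{2n-1}$.

a) Multiplication by $m$ embeds $\Z/N$ in $\Z/mN$. It takes $y\,dx$ to
$-y\,d\alpha$, which is cohomologous to $\pm(Nc-c')\alpha$. Here
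$c'\alpha\in W_{2n-1}$, and $Nc\,\alpha=Nc\,\omega$. So the image of
$\int\eta\,dx$ is $\pm N$, which has order $m$.

b) Let $y$ represent $\eta$. Suppose that $j\,dx=dx_1+x_2$, with
$x_1\in W_{w-1}$ and $x_2\in W_{w'-1}$. Both $yx_2$ and $(dy)x_1$ lie in
$W_{2n-1}$. Hence $j\int y\,dx=0$, and $m$ divides $j$. So the order of $dx$ in
the finite group $\Img(k;w,w')$ is a multiple of $m$.
\end{proof}

\section{Families with a congruence in degree one}

\subsection{}{\bf Blocks.}

\subsubsection{}\label{ell}{\bf Elliptic curves.}
By the {\em Tate family} we mean the universal elliptic curve of level $6m$, with
$0$ a cusp. Near $0$ its fibres are $\C^*/q^{6m\Z}$, where $q$ is a local
coordinate on $C$. Let $v$ be the coordinate of $\C^*$. For $u\in\{0,1,2\}$ we
choose a family $P$ of elliptic curves and a basis $\gamma,\delta$ of the first
cohomology of its fibre.

\vspace{1mm}

For $u=2$, $P$ is the Tate family and $\gamma=dv/2\pi iv$. The class $\delta$ comes
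from the dual graph, and it is Poincar\'e dual to the circle $|v|=1$.

For $u=0$, we take the same family and exchange $\gamma$ and $\delta$.

For $u=1$, $P$ is a constant family and the basis is arbitrary.

\vspace{1mm}

If $u\leq1$, then $\gamma$ extends to an integral class of weight $\leq u$ on the
link $L_P$. If $u\geq1$, then $\delta$ extends to one of weight $\leq2-u$.

For $u\geq1$, the reduction of $\gamma$ modulo $6m$ defines a cyclic \'etale
covering $\tilde P\to P$ of families. For $u=2$ we take $\tilde P=\C^*/q^\Z$ with
the map $v\mapsto v^{6m}$. In all three cases we obtain a class
$\bar\gamma\in H^1(L_P,\Z/m)$ of weight $\leq u$ which extends $\gamma$ modulo $m$.

\subsubsection{}{\bf Definition.}
A {\em block of type $(u,u')$} is a family $\X$ with fibres of dimension $\nu$,
together with a morphism $f:\X\to P$ and a class $\lambda\in H_1(\Phi,\Z)$. We
require that $f_*\lambda$ be Poincar\'e dual to $\delta$, so that
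$\gamma(f_*\lambda)=1$, and that the following hold.

\vspace{1mm}

(B1) The class $f^*\bar\gamma$ is represented by the reduction of an integral
cochain $\alpha\in W_{u'}K^1$.

(B2) There is an $N>0$ such that for every $M$, after a base change, there is a
class $c\in H^{2\nu-1}(W_{2\nu-u'})$ with coefficients in $\Z/M$ with two
properties. Its restriction to $\Phi$ is Poincar\'e dual to $\lambda$, and $Nc$
comes from $W_{2\nu-u}$.

(B3) If $u'=1$, then $c$ exists with integer coefficients and without base change.

\vspace{1mm}

\noindent By \ref{formal} c), these conditions persist under base change and on
passing to a dominating model.

A {\em twisted block of type $u'$} is a family with fibres of dimension $\nu$
which satisfies the following.

\vspace{1mm}

(T1) The class $\theta$ modulo $m$ is represented by the reduction of an integral
cochain $\alpha\in W_{u'}K^1$.

(T2) There is an integral class $c\in H^{2\nu}(W_{2\nu+2-u'})$, of degree $1$ on
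$\Phi$, such that $Nc$ comes from $W_{2\nu}$ for some $N>0$.

\subsubsection{}\label{blocks}{\bf Proposition.} {\em There are blocks of types
$(0,0)$, $(1,0)$, $(2,0)$, $(2,1)$, with $\nu=1,3,3,2$ respectively. There are
twisted blocks of types $0,1,2$, with $\nu=2,2,0$ respectively.}

\vspace{2mm}

For the type $(0,0)$ take $\X=P$ and $N=1$; then (B2) follows from \ref{limit}.
For the twisted type $2$ take $\X=C^\circ$ and $c=1$. The other cases occupy the
next two subsections.

\subsection{}{\bf Lowering the weight to zero.}

\subsubsection{}{\bf The construction.}
Let $G$ be the group of $6m$-th roots of unity, acting on $\PP^3$ by
$x_j\mapsto\sigma^jx_j$ for $0\leq j\leq3$. Consider the $G$-invariant family of
surfaces
$$\mathcal B:\qquad \prod_{\sigma\in G}
(x_0+\sigma x_1+\sigma^2x_2+\sigma^3x_3)+z\sum_j x_j^{6m}=0 .$$
Its general fibre is smooth, hence simply connected. Over $z=0$ there are $6m$
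planes, which $G$ permutes simply transitively. By Vandermonde's determinant, no
four of them meet.

For $u=1,2$ put $\X=(\tilde P\times\mathcal B)/G$. It maps to $P$, with the
surfaces of $\mathcal B$ as fibres. For the twisted block, use the covering
$z=z_{6m}^{6m}$ of $C^\circ$ in place of $\tilde P\to P$.

\subsubsection{}{\bf Proof of (B1) and (T1).}
Let $Y_i$ be a component of the special fibre of a model $X$. Let $D$ be a
divisor above $Y_i$ in the normalization of $X$ in the $G$-covering. The
monodromy group of this covering over $\Pi^{-1}(Y_i)$ is the stabilizer of $D$.

The centre of $D$ in $\PP^3$ is irreducible and lies in the union of the planes.
So it lies in one, two or three of them. The stabilizer of $D$ permutes these
planes freely, so it has order at most $3$. Its image in the quotient $\Z/m$ of
$G$ is therefore trivial.

Thus the $\Z/m$-covering is trivial over each $\Pi^{-1}(Y_i)$. Its transition
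functions are locally constant on the $Y_i\cap Y_j$, since $\Pi$ has connected
fibres. Lifting them to $\Z$ gives $\alpha\in W_0K^1$.

\subsubsection{}{\bf Proof of (B2) and (T2).}
Let $h$ be an ample class on the model. It has weight $\leq2$ on $L$. Let $N$ be
the degree of $h^2$ on the surfaces of $\mathcal B$.

For a block, $f_*$ is an isomorphism on the first homology of the fibres. This
defines $\lambda$. The class $f^*\delta\cdot h^2$ has weight $\leq 6-u$, and its
restriction to $\Phi$ is Poincar\'e dual to $N\lambda$. After semistable reduction,
\ref{limit} gives $H^5(W_6K_\infty)=H^5(\Phi,\Z/M)$. So the class $c$ and the
relation $Nc=f^*\delta\cdot h^2$ exist in the limit, and hence for some $e$.

For the twisted block, $\Phi$ is simply connected. Hence
$H^4(W_6)=H^4(L,\Z)=H^4(\Phi,\Z)=\Z$. The generator $c$ satisfies $Nc=h^2$.

\subsection{}{\bf Lowering the weight from two to one.}

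\subsubsection{}{\bf The construction.}
Let $Q$ be the Tate family and $\bar Q$ its minimal model. Let $G$ now be the
group of its $m$-torsion sections. It is generated by $\sigma_1=q^6$ and
$\sigma_2=\zeta q^6$, where $\zeta=e^{2\pi i/m}$. Let $\Sigma\to\PP^1$ be a
connected $G$-covering with four branch points and local monodromies
$\sigma_1,\sigma_1^{-1},\sigma_2,\sigma_2^{-1}$. The subgroup
$\langle\zeta\rangle$ acts freely on $\Sigma$. Put
$$\cS=(\Sigma\times Q)/G\ \stackrel{f}{\longrightarrow}\ Q/G=P,$$
where the last identification is given by $v\mapsto v^m$.

The stabilizers of the points of the special fibre of $\bar Q$ lie in
$\langle\zeta\rangle$. So near $0$ the group $G$ acts freely on
$\Sigma\times\bar Q$, and the quotient gives a model of $\cS$. Its fibre $Y$ is a
reduced cycle of six ruled surfaces over $\Sigma/\langle\zeta\rangle$.

\subsubsection{}{\bf Proof of (B1).}
The class $f^*\bar\gamma$ is that of the covering
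$\tilde\cS=(\Sigma\times Q)/\langle\sigma_1\rangle$. This covering is \'etale also
over $Y$, so the class comes from $H^1(Y,\Z/m)$. A ruled surface has torsion-free
cohomology, so the restriction of the class to each $Y_i$ lifts to an integral
class. We can therefore lift a representing cocycle to
$\alpha=(\alpha_i,\alpha_{ij})\in K(Y)$ with every $\alpha_i$ closed. Then
$d\alpha\in F_{-1}$, that is, $\alpha\in W_1$.

\subsubsection{}\label{tube}{\bf Proof of (B2) and (B3).}
Choose a path $\rho$ in $\Sigma$ from a point $p$ to $\zeta p$. Then
$$\lambda:\ \xi\mapsto(\rho(\xi),\,v=e^{2\pi i\xi/m}),\qquad 0\leq\xi\leq1,$$
is a loop in every fibre of $\cS$ near $0$, and $f_*\lambda$ is the unit circle.
The same formula gives a loop in the smooth part of $Y$. Its inverse image in $L$
is a torus $T$, which meets $\Phi$ in $\lambda$. The Poincar\'e dual $c$ of $T$
comes from $H^3(Y,\Z)$, so it defines a class in $H^3(W_3)$.

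The links $L_Q$ and $L_P$ are Heisenberg nilmanifolds. A finite covering of such
manifolds is a rational homology equivalence. Hence $G$ acts trivially on
$H_*(L_Q,\Q)$, and $L\to L_P\times\PP^1$ is a rational homology equivalence. The
image of $T$ is homologous to the torus $|v|=1$ of $L_P$ times a point. So $c$ is
rationally proportional to $f^*\delta\cdot h$, where $h$ is the point class of
$\PP^1$. This product has weight $\leq2$. Since $H^3(W_3)\otimes\Q$ injects into
$H^3(L,\Q)$, a multiple of $c$ comes from $W_2$. Thus $\cS$ is a block of type
$(2,1)$.

\subsubsection{}{\bf The twisted block of type $1$.}
Pull $\tilde\cS$ back by $z=z_m^m$, and divide by $\langle\zeta\rangle$, which also
acts by $z_m\mapsto\zeta z_m$. The result is a covering $\cS'$ of $\cS$ on which
$\theta\equiv f^*\bar\gamma$ modulo $m$. So (T1) follows from (B1) for $\cS$.

Above the smooth part of $Y$ this construction is a free quotient of a manifold.
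Choose a model of $\cS'$ which agrees with it there. Traverse $\lambda$ while
$\arg z_m$ goes from $0$ to $2\pi/m$. This gives a loop $\lambda'$ in the link
with $\theta(\lambda')=1$. It lies above the smooth part of the support of the
special fibre, where $R\Pi_*\Z=\tau_{\leq1}R\Pi_*\Z$. So its Poincar\'e dual $c$ is
represented in $F_1$, and it defines a class in $H^4(W_5)$ of degree $1$ on $\Phi$.

As in \ref{tube}, the link maps to $L_P\times\PP^1$ by a rational homology
equivalence. The unit circle of the fibre is torsion in $H_1(L_P)$. So the image
of $\lambda'$ is rationally homologous to the link of the zero section of $P$.
Hence $c$ is rationally proportional to a product of two divisor classes, and a
multiple of $c$ comes from $W_4$. This proves (T2) and completes the proof of
\ref{blocks}.

\section{The homology of $\partial U$}

In this section we prove \ref{main} b) for $\partial U$. It is enough to take
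$\Gamma=(\Z/m)^g$.

\subsection{}{\bf Reduction to three cases.}

Put $l=n-2$. Call $(u,u')$ {\em basic} if either $1\leq u\leq 2l$ and $u'=0$, or
$(u,u')=(2l,1)$.

\subsubsection{}\label{reduce}{\bf Lemma.} {\em It suffices to show, for all
$n\geq3$ and all basic $(u,u')$, that each of the following groups contains
$\Gamma$ for some pair of dimension $n$:

(i) $\Img(l;u,u')$ over $\Z$;

(ii) $\Img(l+1;u+2,u'+2)$ over $\Z$;

(iii) $\Img(l;u,u')$ over $\Q/\Z$.}

\begin{proof}
By \ref{compare} b), the group in (iii) is dual to $\Img(n;2n-u',2n-u)$ over $\Z$.
Also, the admissible differentials correspond to the triples $(k;w,w')$ with
$w>w'$ for which the four numbers
$$a=w',\quad a^*=2n-w,\quad b=2k-w,\quad b^*=2n-4-2k+w'$$
are non-negative. This forces $n\geq3$, since $b+b^*=2n-4-(w-w')$. We have
$$a+a^*=b+b^*+4,\qquad a\equiv b^*,\quad a^*\equiv b\pmod 2 .$$
The operation of \ref{kun} raises $n$ by one, adds $i$ to $a$ and $b$, and adds
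$2-i$ to $a^*$ and $b^*$. By induction on $n$ we may therefore assume that
$\min(a,b)+\min(a^*,b^*)\leq1$.

Then $a=b^*=0$, or $a^*=b=0$, or $b+b^*\leq1$. The first case is (i) with $u'=0$,
and the second is (iii) with $u'=0$. Five possibilities remain:
$$
\begin{array}{c|ccccc}
(a,a^*,b,b^*)&(1,4,0,1)&(2,2,0,0)&(3,2,0,1)&(2,3,1,0)&(4,1,1,0)\\ \hline
\text{case}&\text{(i)}&\text{(ii)}&\text{(ii)}&\text{(ii)}&\text{(iii)}\\
(u,u')&(2l,1)&(2l,0)&(2l,1)&(2l-1,0)&(2l,1)
\end{array}
$$
In each of them $(u,u')$ is basic.
\end{proof}

Fix a basic $(u,u')$. Write it as a sum of $l$ types $(u_i,u'_i)$ from
\ref{blocks}, with $(u_1,u'_1)=(2,u')$ if $u\geq2$. Let $\X_1,\ldots,\X_l$ be
blocks of these types, and denote their data by $P_i$, $\gamma_i$, $\alpha_i$,
$c_i$, and so on. All the $\nu_i$ are at least $1$, and one of them is at least
$2$. So the product of the blocks has dimension $\geq n$.

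In cases (i) and (ii) we shall obtain $Y$ as the support of a fibre of a map
$X\to C$ with connected fibres. Pull $X$ back by a connected covering of $C$ of
degree $g$ which is unramified over $0$, and resolve the singularities. This
replaces $L$ by $g$ disjoint copies. So in these two cases it is enough to find
one element of order $m$.

\subsection{}{\bf Products of blocks.}

\subsubsection{}\label{prod}{\bf Proposition.} {\em
Let $\X_0$ be a twisted block of type $u'_0$, and let $S\subset\{1,\ldots,l\}$. Put
$$k=1+|S|,\qquad w=2+\sum_{i\in S}u_i,\qquad w'=u'_0+\sum_{i\in S}u'_i,$$
and assume $w'<w$. After a base change of the blocks $\X_i$ with $i\in S$, a model
of $\X_0\times\prod_{i\in S}\X_i$ carries a congruence of type $(k;w,w')$ with a
test class.}

\begin{proof}
Let $N=N_0\prod_{i\in S} N_i$, and make the base changes required by (B2) for
$M=mN$. Choose a model of the product which maps to the models of the factors,
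and pull everything back to it.

Let $\omega'$ be a cocycle representing $\iota_*(\prod_{u_i=2}\gamma_i)$. By
\ref{formal} b), its weight is at most twice its degree. Its class modulo $m$ is
$\theta\prod_{u_i=2}\bar\gamma_i$. After adding a coboundary we may therefore
assume that $\omega'\equiv\alpha_0\prod_{u_i=2}\alpha_i$ modulo $m$.

If $u_i=1$, then $\gamma_i$ and $\alpha_i$ both come from $K(Y)$. The map
$H^1(Y,\Z/m)\to H^1(L,\Z/m)$ is injective, because $\Pi$ has connected fibres. So
$\gamma_i$ is represented by a cocycle of $K(Y)$ congruent to $\alpha_i$, and this
cocycle lies in $W_1$. If $u_i=0$, we take $\alpha_i=\gamma_i$. Now
$$\omega=\omega'\prod_{u_i\leq1}\gamma_i$$
is a congruence of type $(k;w,w')$.

Put $c=c_0\prod_{i\in S}c_i$. By (T2), (B2) and \ref{formal} a), the classes $c$
and $Nc$ have the required weights. Finally,
$\int c\,\omega=\int_\Phi c\prod_{i\in S}\gamma_i=\pm1$.
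\end{proof}

\subsubsection{}{\bf Proof of (i).}
If $u\geq2$, apply \ref{prod} with $u'_0=u'$ and $S=\{2,\ldots,l\}$. If $u=1$, use
the product of $\X_1,\ldots,\X_l$, with $\omega=\prod\gamma_i$ and
$c=\theta\prod c_i$; the same proof applies.

In both cases we get a congruence of type $(l;u,u')$ with a test class, on a
variety of dimension $\geq n$. By \ref{crit}, $\Img(l;u,u')$ has an element of
order $m$. By \ref{lef} a), this remains true on a general complete intersection
of dimension $n$. \qed

\subsubsection{}{\bf Proof of (ii).}
Here the degree is $n-1$, so \ref{lef} a) does not apply. Use \ref{prod} with
$\X_0=C^\circ$ and $S=\{1,\ldots,l\}$. After a further base change, the model $X$
has reduced fibre over $0$. Let $n+\kappa$ be its dimension. The test class gives
a class $\eta$ as in section III, of degree $n-1+2\kappa$.

For each $e$, the construction of $\omega$ in \ref{prod} can be carried out in
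$K_e$, with $\theta_e$ and the inclusion $\Phi\to L_e$. This gives a congruence
$\omega_e$ and a cochain $x_e\in K_e$. Choose a model $X_e\to X$ of the family
after this base change. The pull-back of $c$ is a test class for $\omega_e$ on
$X_e$, since $\int c\,\omega_e$ is still computed on $\Phi$. By \ref{crit} a),
$\int\eta\,dx_e$ has order $m$ on $X_e$, for every $e$.

Let $X'\subset X$ be a very general complete intersection of dimension $n$. By
Bertini's theorem, each of its countably many inverse images $X'_e\subset X_e$ is
smooth, irreducible and transversal to the strata. By \ref{lef2}, there is an $e$
for which $\eta$ becomes the Gysin image of a class $\eta'$. Pull $\eta'$ back to
the link of $X'_e$. By the projection formula, $\int\eta'\,dx_e$ on $X'_e$ equals
$\int\eta\,dx_e$ on $X_e$. Now \ref{crit} b) applies to $X'_e$. \qed

\subsection{}{\bf Proof of (iii).}

By \ref{lef} a), an example of any dimension $\geq n$ is enough. We join several
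copies of the link of $\prod P_i$ through the total space of $\prod\X_i$.

\subsubsection{}{\bf The variety.}
Embed each $\X_i$ in $P_i\times\PP^\mu$ over $P_i$, and put
$$\X=\prod_i\X_i\ \subset\ \cP=\prod_i(P_i\times\PP^\mu).$$
Pull these families back by a covering of $C$ of degree $g+1$ which is unramified
over $0$ and totally ramified over a nearby point. We keep the same notation. There
are now punctures $0_0,\ldots,0_g$, and near each of them we have a copy of the
original families. Let $\lambda_{(j)}$ be the copy of the $l$-cycle
$\lambda_1\times\cdots\times\lambda_l$ near $0_j$. Put
$$V=(\cP\times\PP^1)-(\X\times\infty).$$

Blow up $\X\times\infty$ and compactify. We obtain $X\supset V$ with a {\em NCD}
$Y=X-V$. Exactly one component $Y_\infty$ of $Y$ dominates the base curve. We may
assume that $X$ maps to $\PP^1$ and to a model of $\cP$, that $Y_\infty$ maps to a
model of $\X$, and that these models map compatibly to those of the factors.

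The varieties $\cP\times0$ and $\X\times\A^1$ are closed in $V$, and they meet in
$\X\times0$. Choose compatible {\em NCD} compactifications of these three
varieties, and let $L_1$, $L_2$, $L_{12}$ be the links of their boundaries. They
form a commutative square with $L$. The cycles $\lambda_{(j)}$ lie in $L_{12}$.
They are all homologous in $L_2$: move each one far out along a ray of $\A^1$,
and then to the fibre over the ramification point.

\subsubsection{}\label{orth}{\bf Lemma.} {\em Take coefficients in $\Q/\Z$.

a) Classes of weight $\leq u-1$ on $L_1$ vanish on the $\lambda_{(j)}$.

b) Classes of weight $\leq u'-1$ on $L_{12}$ vanish on the $\lambda_{(j)}$.

c) $H^{l+1}(W_{u'-1})=0$ for $L_1$ and for $L_2$.}

\begin{proof}
a) Let $h_i$ be the hyperplane classes of the factors $\PP^\mu$. The Poincar\'e dual
of $\lambda_{(j)}$ in $L_1$ is
$$\iota_*\Big(\prod_{u_i=0}\delta_i\Big)\prod_{u_i>0}\delta_i\ \prod_i h_i^\mu .$$
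By \ref{formal} and \ref{ell}, its weight is at most
$2+\sum(2-u_i)+2l\mu=2\dim\cP-u$. Now use \ref{trace}.

For $u'=0$ the other two claims are empty, so let $u'=1$.

b) By (B3), the Poincar\'e dual of $\lambda_{(j)}$ in $L_{12}$ is the product of
$c_1$ with a class from the link of $\prod_{i\geq2}\X_i$. The first factor has
weight $\leq3$. The second has weight $\leq2(\dim\X-2)$, by \ref{compare} a). Use
\ref{trace} again.

c) The homotopy type of the dual complex of the boundary of a smooth variety does
not depend on the {\em NCD} compactification (Thuillier; see [P, Theorem 1.1]).
Use product compactifications. For $\cP$ the dual complex has dimension $\leq l$,
because $\prod P_i$ has dimension $l+1$. For $\X\times\A^1$ it is a cone.
\end{proof}

\subsubsection{}{\bf The cochains.}
We work modulo $m$ with alternating cochains, and we list $Y_\infty$ last. Fix
$j\geq1$. Let $K_{(j)}$ be the complex of the part of $L$ above the fibre of $X$
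over $0_j$, covered by the components of that fibre. Let $K^\infty_{(j)}$ be the
complex of the part above the intersection of that fibre with $Y_\infty$. Then
$K(L)$ has the subcomplex
$$K_{(j)}\oplus K^\infty_{(j)}[-1],\qquad
d(\beta,\beta')=(d\beta,\ \beta|_{Y_\infty}-d\beta').$$
A pair $(\beta,\beta')$ lies in $W_w$ if both entries do.

Pull $\prod\bar\gamma_i$ back from $\cP$ to a cocycle $\beta\in W_uK_{(j)}$. On the
link of $\X$ we have $\bar\gamma_i=\alpha_i$ in $H^1(W_{u_i})$. Indeed, this group
injects into $H^1$, because $E_2^{0,w}=0$ for $w>0$. The restriction of $\beta$ to
$Y_\infty$ factors through that link. Hence
$$\beta|_{Y_\infty}=\alpha+d\beta',\qquad \alpha\in W_{u'},\quad \beta'\in W_u .$$
The cochain $y_j=(\beta,\beta')$ lies in $W_u$, and $dy_j=(0,\alpha)$ lies in
$W_{u'}$.

The closure of $\cP\times0$ does not meet $Y_\infty$. So the restriction of $y_j$
to $L_1$ is a cocycle. It represents $\prod\bar\gamma_i$ above $0_j$ and is zero
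elsewhere. Its value is $1$ on $\lambda_{(j)}$ and $0$ on the other
$\lambda_{(i)}$.

\subsubsection{}{\bf Proposition.} {\em Embed $\Z/m$ in $\Q/\Z$. Then the
classes of $dy_1,\ldots,dy_g$ generate a subgroup $(\Z/m)^g$ of $\Img(l;u,u')$ over
$\Q/\Z$.}

\begin{proof}
Suppose that the class of $\sum b_j\,dy_j$ is zero. Then there is a
$y'\in W_{u-1}$ such that $y=\sum b_jy_j-y'$ satisfies $dy\in W_{u'-1}$.

By \ref{orth} c), the restrictions of $y$ to $L_1$ and $L_2$ are congruent modulo
$W_{u'-1}$ to cocycles $\psi_1$ and $\psi_2$. On $L_{12}$ their classes differ by a
class of weight $\leq u'-1$. By \ref{orth} b), they agree on each
$\lambda_{(j)}$. These cycles are homologous in $L_2$, so
$\psi_1(\lambda_{(j)})$ does not depend on $j$.

On the other hand, $\psi_1-\sum b_jy_j$ is a cocycle of $W_{u-1}$ on $L_1$. By
\ref{orth} a), we get $\psi_1(\lambda_{(0)})=0$ and $\psi_1(\lambda_{(j)})=b_j/m$ for
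$j\geq1$. Hence $m$ divides every $b_j$.
\end{proof}

This proves (iii). By \ref{reduce}, part b) of the theorem holds for $\partial U$.

\section{The other pairs}

\subsection{}{\bf Proof of \ref{main} b).}

The double complex of $\partial U$ in [EN, VI.1.2] has two rows. One is a
subcomplex: it is the double complex of $(X,Y)$, with $\tilde Y^p$ in column $p-1$.
The other is the quotient: it is the double complex of $X-Y$, with $\tilde Y^p$ in
column $-p$. The only arrow between the rows joins the two copies of $X$, in
columns $0$ and $-1$. Removing $X$ from the rows leaves the double complexes of
$Y$ and of $(X,X-Y)$, the latter shifted by one column.

\subsubsection{}{\bf Differentials which do not involve $X$.}
Up to isomorphism, the image of $d^r_{st}$ depends only on the columns
$s-r,\ldots,s$. Suppose that these are all $\geq0$, or all $\leq-1$. Then a copy of
$X$ occurring in them splits off as a direct summand. So the image for
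$\partial U$ agrees with the corresponding image for $Y$ and $(X,Y)$ in the first
case, and for $(X,X-Y)$ and $X-Y$ in the second.

By section V, this settles all admissible differentials except $d^r_{r,t}$ of
$(X,Y)$ and $d^r_{0,t}$ of $X-Y$.

\subsubsection{}{\bf The differential $d^r_{r,t}$ of $(X,Y)$.}
The case $(r,t)=(2,0)$ is Example \ref{example}. In the other admissible cases
$t+r\geq3$, so $d^r_{r-1,t}$ is admissible for $\partial U$.

Represent a class of $E^r_{r-1,t}(\partial U)$ by a chain whose boundary lies in
columns $\leq-1$. Its component in the quotient row lies in columns $\leq0$, and
the boundary of that component also lies in columns $\leq-1$. Since $r\geq2$,
removing this component does not change the class. Hence
$E^r_{r,t}(X,Y)\to E^r_{r-1,t}(\partial U)$ is onto, and so is the induced map
between the images of $d^r$. A subquotient of a finite abelian group is
isomorphic to a subgroup, so the claim follows from section V.

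\subsubsection{}{\bf The differential $d^r_{0,t}$ of $X-Y$.}
If this differential is admissible, then $t\leq 2n-2$. So $d^r_{0,t}$ is admissible
for $\partial U$ too. The target $E^r_{-r,t+r-1}$ involves only the columns
$\leq-1$, where the extra copy of $X$ splits off. The projection to the quotient
row is therefore an isomorphism on this target. It embeds the image for
$\partial U$ in the image for $X-Y$. \qed

\subsection{}{\bf Proof of \ref{main} a), c) and d).}

A differential vanishes if its source or target lies outside the region. It
remains to consider $d^2_{0,2n-1}$ for $X-Y$. The row $t=2n$ of $E^1$ is the
augmented cochain complex of the dual complex of $Y$. So the target
$E^2_{-2,2n}$ is the first integral cohomology group of the dual complex, which is
torsion-free. The image of $d^2$ is finite by the rational theorem, so it is zero.
This proves a).

From the table, the largest $r$ for which both ends of some $d^r$ lie in the region
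is $n-1$ for $Y$ and $(X,X-Y)$. It is $n$ for $(X,Y)$ and $X-Y$, and it is $2n-3$
for $\partial U$. Together with a) and b), this gives c).

A class in $\ker d^1$ is the leading term of an integral cycle of the total
complex exactly when all the higher differentials vanish on it [EN, IV.1]. So the
first statement of d) follows from a). For the second, let $N$ be the given
multiplier. By b), there is a class which survives to $E^r_{st}$ and whose
differential has order $N+1$. Then $N$ times this class is not a leading term.
\qed

\begin{thebibliography}{KKMS}

\bibitem[BO]{BO} O. Benoist and J. C. Ottem, Two coniveau filtrations,
{\em Duke Math. J.} {\bf 170} (2021).

\bibitem[BPS]{BPS} A. Burke, M. Popa and W. Shen, Negative $K$-theory and Hodge
theory, arXiv:2607.12672.

\bibitem[Ch]{Ch} K. Cheng, The Hodge-to-de Rham spectral sequence can be
arbitrarily non-degenerate in positive characteristic, arXiv:2610.35243.

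\bibitem[CG]{CG} J. Cirici and F. Guill\'en, Weight filtration on the cohomology of
complex analytic spaces, arXiv:1403.6805.

\bibitem[D]{D} P. Deligne, Th\'eorie de Hodge II, III, {\em Publ. Math. IHES}
{\bf 40} (1971), 5--57; {\bf 44} (1974), 5--77.

\bibitem[DH]{DH} A. Durfee and R. Hain, Mixed Hodge structures on the homotopy of
links, {\em Math. Ann.} {\bf 280} (1988), 69--83.

\bibitem[EN]{EN} F. Elzein and A. N\'emethi, Topology of algebraic varieties,
arXiv:math/9909008 (our references follow this version). See also: On the weight
filtration of the homology of algebraic varieties: the generalized Leray cycles,
{\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) {\bf 1} (2002), 869--903.

\bibitem[GS]{GS} H. Gillet and C. Soul\'e, Descent, motives and $K$-theory,
{\em J. Reine Angew. Math.} {\bf 478} (1996), 127--176.

\bibitem[H]{H} H. Hironaka, Resolution of singularities of an algebraic variety
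over a field of characteristic zero, {\em Ann. of Math.} {\bf 79} (1964), 109--326.

\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat,
{\em Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[P]{P} S. Payne, Boundary complexes and weight filtrations,
arXiv:1109.4286.

\bibitem[S]{S} J.-P. Serre, Sur la topologie des vari\'et\'es alg\'ebriques en
caract\'eristique $p$, {\em Symposium internacional de topolog\'\i a algebraica},
Mexico, 1958, 24--53.

\bibitem[T]{T} B. Totaro, Topology of singular algebraic varieties,
{\em Proc. ICM Beijing 2002}, Vol. II; arXiv:math/0304296.

\end{thebibliography}

\end{document}
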